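\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\calL{{\mathcal L}}
\DeclareMathOperator\GW{GW}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\conv{conv}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[Symplectic blowups: stabilization and K\"ahler forms]
{Symplectic blowups of the complex projective plane:
stabilization and K\"ahler forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

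\begin{abstract}
Karshon and Kessler classified the symplectic blowups of $\CP^2$ by their
reduced vectors. We show that the reduced vector remains an invariant after
multiplication by any closed symplectic manifold, by $\C^n$, or by a ball
that is larger than the eleventh blowup. We also show that a blowup is
K\"ahler whenever each size occurs at least $36$ times. This extends Nagata's
inequality from one size to any number of unrelated sizes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up a $\CP^2$ of size $\lambda$ with sizes $\delta_1,\ldots,\delta_k$
gives a symplectic four-manifold. Karshon and Kessler \cite{KK} found a normal
form for the vector $(\lambda;\delta_1,\ldots,\delta_k)$ that determines this
manifold and is determined by it. We strengthen their theorem by addressing two
questions.
\begin{quotation}
Can different blowups become the same after multiplication by another
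symplectic manifold? Can a blowup be realized by a K\"ahler form?
\end{quotation}

\begin{Example}\label{ex}
Consider the two elevenfold blowups with the following sizes.
\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|}
\hline
 & $\lambda$ & $\delta_1=\ldots=\delta_{10}$ & $\delta_{11}$\\ \hline
$M$ & 13 & 4 & 2\\ \hline
$M'$ & 16 & 5 & 1\\ \hline
\end{tabular}
\end{center}
\smallskip
There is a homeomorphism $M\to M'$ that matches the classes of the symplectic
forms and the Chern classes. For $n\geq3$, the product of $M$ with a small
$2n$-dimensional ball embeds symplectically in $M'\times\C^n$. Its product with
a ball of size greater than $1$ does not. There is no closed symplectic
manifold $N$ for which $M\times N$ and $M'\times N$ are symplectomorphic.
\end{Example}

As in \cite{KK}, sizes are symplectic areas divided by $2\pi$. Thus the ball of
size $R$ is $B^{2n}(R)=\{z\in\C^n : |z|^2/2<R\}$. Let $M_k$ be the complex
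blowup of $\CP^2$ at $k$ distinct points, and let $L,E_1,\ldots,E_k\in H_2(M_k)$
be the classes of a line and of the exceptional divisors. A symplectic form
$\omega$ on $M_k$ is a \textbf{blowup form} if these classes contain pairwise
disjoint embedded symplectic spheres. The vector
$(\lambda;\delta_1,\ldots,\delta_k)$ of their sizes \textbf{encodes} the class
$[\omega]$. By McDuff \cite{McD}, cohomologous blowup forms are diffeomorphic;
see \cite[Lemma 1.6]{KK}. So we may write $M_v$ for the symplectic manifold
with vector $v$.

\begin{Definition}
Let $k\geq3$. A vector $(\lambda;\delta_1,\ldots,\delta_k)$ is
\textbf{reduced} if $\delta_1\geq\ldots\geq\delta_k$ and
$\delta_1+\delta_2+\delta_3\leq\lambda$. It is \textbf{admissible} if, in
addition, its entries are positive and $\lambda^2>\sum\delta_i^2$.
\end{Definition}

\begin{Theorem}[Karshon--Kessler {\cite[Theorems 1.4 and 1.9]{KK}}]\label{KK}
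Every admissible vector encodes the class of a blowup form. For $k\geq3$, the
manifold $M_k$ with any blowup form is symplectomorphic to $M_v$ for exactly
one admissible vector $v$.
\end{Theorem}

Our first two theorems strengthen the uniqueness assertion. Both proofs reduce
to Theorem~\ref{KK}.

\begin{Theorem}\label{cancel}
Let $v_1,\ldots,v_r$ and $v'_1,\ldots,v'_s$ be admissible vectors, of any
lengths, and let $N$ be any closed connected symplectic manifold. Then
$$ M_{v_1}\times\cdots\times M_{v_r}\times N
\quad\text{and}\quad M_{v'_1}\times\cdots\times M_{v'_s}\times N $$
are symplectomorphic if and only if the two lists of vectors agree up to order.
\end{Theorem}

\begin{Theorem}\label{thick}
Let $v$ and $v'=(\lambda';\delta'_1,\ldots,\delta'_{k'})$ be admissible
vectors, and set $\delta'_{11}=0$ if $k'\leq10$. Let $n\geq1$ and
$R>\delta'_{11}$. Then
$$ M_v\times B^{2n}(R)\ \text{ embeds symplectically in }\ M_{v'}\times\C^n $$
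if and only if $v=v'$.
\end{Theorem}

In particular, $M_v\times\C^n$ determines $v$. Example~\ref{ex} shows that
eleven is the exact number of blowups at which a lower bound on $R$ becomes
necessary.

The use of exceptional spheres to distinguish products with $S^2$ is due to
Ruan \cite{Ru}. The closest earlier result that we know is that of Hirschi and
Wang \cite{HW}, who recover the Gromov--Witten invariants of a simply connected
symplectic four-manifold from its product with $S^2$. In Theorem~\ref{cancel}
the factor $N$ is arbitrary, so a symplectomorphism may mix its homology with
that of the blowups.

\bigskip

Our third theorem strengthens the existence assertion, for vectors with
repeated entries. ``Very general'' means outside a countable union of proper
Zariski closed sets.

\begin{Theorem}\label{kahler}
Let $M_k$ be the blowup of $\CP^2$ at very general points. Let
$\delta_1,\ldots,\delta_k$ be positive real numbers among which every value
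occurs at least $36$ times, and let $\lambda>0$. Then
$(\lambda;\delta_1,\ldots,\delta_k)$ encodes a K\"ahler class if and only if
$\lambda^2>\sum\delta_i^2$. The points can be chosen independently of the
vector. In particular, $M_v$ is K\"ahler for every admissible vector $v$ of
this kind.
\end{Theorem}

There is no restriction on the number of distinct values or on their ratios.
For plane curves the theorem has the following consequence.

\begin{Corollary}\label{curves}
Suppose that a plane curve of degree $d$ has multiplicities $m_1,\ldots,m_k$ at
very general points. For every partition of $\{1,\ldots,k\}$ into blocks $I$ of
at least $36$ elements,
$$ d^2\ \geq\ \sum_I\frac1{|I|}\Big(\sum_{i\in I}m_i\Big)^2 .$$
\end{Corollary}

With one block this is the non-strict form of Nagata's conjecture, which was
recently proved for all $k\geq10$ by OpenAI \cite{OA1}. Refining the partition
can only increase the right hand side. Equal weights on other surfaces are
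treated in \cite{OA2}; see also \cite{Br,NO,Te}. For unequal weights, de Fernex
\cite{dF} and Ciliberto, Miranda and Ro\'e \cite{CMR} found families of nef
classes of square zero in certain ten-dimensional linear subspaces.

Our proof uses two degenerations from \cite{OA2} and the cutting method of
Dumnicki \cite{Du}. The new step is a recursion, in which the one real
parameter provided by a nodal curve is produced afresh at every scale.

\begin{Remark}
One would like $M_v$ to be K\"ahler for \emph{every} admissible $v$. This would
follow from the conjecture that the only negative curves on a very general
blowup are the exceptional ones (see \cite{dF}). We do not prove it, and we do
not expect the number $36$ to be optimal. We also do not know whether the bound
$\delta'_{11}$ in Theorem~\ref{thick} can be lowered by a constant factor.
\end{Remark}

In Section~\ref{sec:existence} we prove Theorem~\ref{kahler} and
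Corollary~\ref{curves}. In Section~\ref{sec:exceptional} we give a homological
criterion for two admissible vectors to be equal. In
Section~\ref{sec:uniqueness} we deduce Theorems~\ref{cancel} and~\ref{thick},
and we justify Example~\ref{ex}. The last two sections are independent of
Section~\ref{sec:existence}.

\section{Existence of K\"ahler forms}\label{sec:existence}

For a tuple $\delta=(\delta_1,\ldots,\delta_k)$ of positive numbers, write
$|\delta|^2=\sum\delta_i^2$, and call this number its \textbf{volume}. We will
deduce Theorem~\ref{kahler} from the following statement.

\begin{Proposition}\label{interpolation}
Suppose that every value in $\delta$ occurs at least $36$ times. Let
$d,m_1,\ldots,m_k$ be positive integers with $m_i>d\delta_i/|\delta|$ for all
$i$. Then, for general points $p_1,\ldots,p_k\in\C^2$, no nonzero polynomial of
degree at most $d$ vanishes to order at least $m_i$ at every $p_i$.
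\end{Proposition}

\begin{noTitle}\label{limits}
Let $F$ be a finite dimensional space of holomorphic functions on an open
subset of $\C^2$, and let $m=(m_1,\ldots,m_k)$. We say that $F$
\textbf{excludes} $m$ if there are distinct points $p_1,\ldots,p_k$ such that
no nonzero element of $F$ vanishes to order at least $m_i$ at every $p_i$.
Equivalently, the \emph{jet matrix}, whose columns list the derivatives of
order $<m_i$ at $p_i$ of the elements of a basis, has independent columns.

This property passes to subspaces. It is unaffected by holomorphic changes of
coordinates and by multiplication by a nowhere vanishing function. For Laurent
polynomials we take the points in $(\C^*)^2$, and the condition on them is
Zariski open.

Suppose that functions $f_{1,s},\ldots,f_{l,s}$ converge as $s\to0$, uniformly
near the points $p_i$, to a basis of a space that excludes $m$ at these points.
Then their span excludes $m$ for small $s$, because a nonzero maximal minor of
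the jet matrix stays nonzero.
\end{noTitle}

For a convex polygon $P\subset\R^2$, let $V(P)$ be twice its area, and let
$\calL(P)$ be the span of the monomials $x^iy^j$ with $(i,j)\in P\cap\Z^2$.
The vertices of $P$ may be irrational. Let
$$\Delta(A,B)=\conv\{(0,0),(A,0),(0,B)\}.$$

\begin{Definition}
The tuple $\delta$ \textbf{fills} a triangle $T$ if $|\delta|^2=V(T)$ and
$\calL(tT+u)$ excludes $m$ for all real $t>0$, all $u\in\R^2$, and all integers
$m_i>t\delta_i$.
\end{Definition}

Filling is preserved when $T$ is moved by a translation or by an element of
$GL_2(\Z)$, and when $T$ and $\delta$ are rescaled together. In particular,
$\Delta(A,B)$ and $\Delta(B,A)$ are filled by the same tuples. For these
triangles it suffices to consider $u=0$, because
$\calL(t\Delta(A,B)+u)$ is contained in the product of $\calL(t\Delta(A,B))$
with the monomial $x^{\lceil u_1\rceil}y^{\lceil u_2\rceil}$.

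The next lemma is a form of Dumnicki's cutting method \cite{Du}.

\begin{Lemma}[Cutting]\label{cut}
Suppose that a line divides a triangle $T$ into triangles $T_1$ and $T_2$ that
are filled by $\delta^1$ and $\delta^2$. Then $(\delta^1,\delta^2)$ fills $T$.
\end{Lemma}

\begin{proof}
Fix $t$, $u$ and $m=(m^1,m^2)$. Let $\ell(i,j)=\alpha i+\beta j-\gamma$ be a
nonconstant affine function that is $\leq0$ on $tT_1+u$ and $\geq0$ on
$tT_2+u$. Split the lattice points of $tT+u$ into $S_1=\{\ell\leq0\}$ and
$S_2=\{\ell>0\}$. For $a=1,2$, choose points at which the monomials of $S_a$
exclude $m^a$, and let $J_a$ be their jet matrix.

Move the second set of points by $(x,y)\mapsto(s^{-\alpha}x,s^{-\beta}y)$. For
small $s>0$ all the points are distinct. After rescaling the rows that belong to
the second set, the effect on the full jet matrix is to multiply their entries
in the column $e$ by $s^{-\ell(e)}$. Now multiply each column $e\in S_2$ by
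$s^{\ell(e)}$. As $s\to0$, the matrix converges to
$\left(\begin{smallmatrix}J_1&0\\ *&J_2\end{smallmatrix}\right)$, whose columns
are independent.
\end{proof}

For a convex polygon $P$, let $P^\flat$ be obtained by sliding each vertical
slice of $P$ vertically until its lower end is on the horizontal axis. Part (1)
of the next lemma is the compression of \cite[Section 3]{OA2}.

\begin{Lemma}[Compression]\label{compress}\
\begin{enumerate}
\item If $\calL(P^\flat)$ excludes $m$, then so does $\calL(P)$.
\item Suppose that the projection of a triangle $T$ to one of the coordinate
axes has length $w$. If $\delta$ fills $\Delta(w,V(T)/w)$, then it fills $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $(i,j_i),\ldots,(i,j_i+n_i)$ be the lattice points of $P$ with first
coordinate $i$. The functions $x^iy^{j_i}(y-1)^j$, for $0\leq j\leq n_i$, form
a basis of $\calL(P)$. Substitute $y=1+sY$ and divide by $s^j$. As $s\to0$,
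these functions converge to the distinct monomials $x^iY^j$, whose exponents lie
in $P^\flat$. Apply paragraph~\ref{limits}.

(2) We may assume that the axis is horizontal. Then $T^\flat$ is a triangle with
horizontal base $w$ and height $V(T)/w$. Sliding its horizontal slices to the
vertical axis gives $\Delta(w,V(T)/w)$. The same two operations take $tT+u$ to
$t\Delta(w,V(T)/w)$. Apply (1) twice, the second time with the coordinates
exchanged.
\end{proof}

The next lemma adapts the nodal degeneration of \cite[Section 3]{OA2} to real
weights $A$ and $B$.

\begin{Lemma}[Degeneration at a node]\label{node}
Let $A,B>0$ and $h=\min(A/3,B/2)$. Let $T$ be any triangle with a horizontal
base of length $w=AB/h$ and with height $h$. If $\delta$ fills $T$, then it
fills $\Delta(A,B)$.
\end{Lemma}

\begin{proof}
Note that $w=\max(2A,3B)\geq6h$. Integral shears move the apex of $T$, relative
to its base, by arbitrary integer multiples of $h$. So we may assume that
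$$T=\conv\{(-b,0),(a,0),(0,h)\},\qquad a+b=w,\quad 0<b\leq h .$$
Since $h/a+h/b>1$, the points $(0,0)$, $(a,0)$, $(h,h)$, $(0,b)$ are the
vertices of a convex quadrilateral $Q$. The map $(i,j)\mapsto(i-j,j)$ takes
them to $(0,0)$, $(a,0)$, $(0,h)$, $(-b,b)$, and the operation $\flat$ takes
the resulting quadrilateral to $T$. Fix $t>0$ and integers $m_i>t\delta_i$.
By Lemma~\ref{compress}(1), $\calL(tQ)$ excludes $m$.

Give $x$ and $y$ the degrees $1/A$ and $1/B$. Then $\calL(t\Delta(A,B))$ is the
space of polynomials of degree at most $t$. The irreducible polynomial
$G=y^2-x^2-x^3$ has degree $1/h$. Near the origin, $G=\xi\eta$ in the
coordinates
$$\xi=y+x\sqrt{1+x},\qquad \eta=y-x\sqrt{1+x}.$$
Order the monomials $\xi^i\eta^j$ by the weight $i/a+j/b$, breaking ties by
$j$. The \emph{leading exponent} of a nonzero power series is the first
exponent that occurs in it.

We claim that the leading exponent of every nonzero $f\in\calL(t\Delta(A,B))$
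lies in $tQ$. Write $f=G^ng$ with $G\nmid g$. Then $g$ has degree at most
$t'=t-n/h$, and $t'\geq0$. Parametrize the curve $G=0$ by $x=\tau^2-1$ and
$y=\tau(\tau^2-1)$. Because $2i+3j\leq w(i/A+j/B)$, the restriction of $g$ is a
nonzero polynomial in $\tau$ of degree at most $wt'$. Neighbourhoods of
$\tau=1$ and $\tau=-1$ parametrize the $\xi$-axis and the $\eta$-axis. If the
leading exponent of $g$ has weight $\nu$, then the restriction vanishes to order
at least $a\nu$ at $\tau=1$ and at least $b\nu$ at $\tau=-1$. Hence
$(a+b)\nu\leq wt'$, that is, $\nu\leq t'$. So the leading exponent of $f$ lies
in
$$(n,n)+t'\Delta(a,b)\ \subset\ \tfrac nh\,Q+t'Q\ =\ tQ ,$$
as claimed.

By elimination, $\calL(t\Delta(A,B))$ has a basis with distinct leading
exponents. Only finitely many exponents have weight below any given bound. So,
for small $\epsilon>0$, the leading term of each basis element is its only term
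of least weight with respect to $i/a+j(1/b+\epsilon)$. Substitute
$(s^{1/a}\xi,s^{1/b+\epsilon}\eta)$ for $(\xi,\eta)$ and divide each basis
element by its new leading coefficient. As $s\to0$, the results converge
uniformly on compact sets to distinct monomials with exponents in $tQ$. By
paragraph~\ref{limits}, $\calL(t\Delta(A,B))$ excludes $m$.
\end{proof}

The position of the apex in Lemma~\ref{node} is a free real parameter. We cut
$T$ into several pieces, and use this parameter to prescribe the shape of one
of them.

\begin{Lemma}[Splitting]\label{split}
Let $h=\min(A/3,B/2)$. Let $\delta^0,\ldots,\delta^r$, with $r\geq0$, be tuples
whose volumes $V_0,\ldots,V_r$ add up to $AB$. Suppose that
\begin{itemize}
\item $\delta^0$ fills $\Delta(c,V_0/c)$ for some $0<c\leq h$, and
\item $\delta^j$ fills $\Delta(h,V_j/h)$ for $1\leq j\leq r$.
\end{itemize}
Then $(\delta^0,\ldots,\delta^r)$ fills $\Delta(A,B)$.
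\end{Lemma}

\begin{proof}
Let $x_0=V_0/c-V_0/h$, let $x_{j+1}=x_j+V_j/h$, and let
$$T_j=\conv\{(0,h),(x_j,0),(x_{j+1},0)\}.$$
Then $V(T_j)=V_j$. Since $x_0\geq0$, the projection of $T_0$ to the horizontal
axis has length $x_1=V_0/c$. The projection of every $T_j$ to the vertical axis
has length $h$. By Lemma~\ref{compress}(2), $\delta^j$ fills $T_j$ for all
$j\geq0$. By Lemma~\ref{cut}, the whole tuple fills $T_0\cup\ldots\cup T_r$.
This is a triangle with base $AB/h$ and height $h$, so Lemma~\ref{node} applies.
\end{proof}

\begin{Lemma}\label{equal}
A tuple of $l\geq36$ equal entries $c$ fills every triangle $\Delta(A,B)$ with
$AB=lc^2$ and $1/9\leq A/B\leq9$.
\end{Lemma}

\begin{proof}
The one-term tuple $(c)$ fills $\Delta(c,c)$, because the order of vanishing of
a nonzero polynomial is at most its degree. Cut $\Delta(lc,c)$ into $l$
triangles with apex $(0,c)$ and bases of length $c$. By
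Lemmas~\ref{compress}(2) and~\ref{cut}, our tuple fills $\Delta(lc,c)$.

We may assume that $A\geq B$. Then $A\geq\sqrt{l}\,c\geq6c$ and
$B\geq\sqrt{l/9}\,c\geq2c$. So $c\leq\min(A/3,B/2)$, and Lemma~\ref{split}
applies with $r=0$.
\end{proof}

\begin{Lemma}[The recursion]\label{recursion}
Suppose that every value in $\delta$ occurs at least $36$ times. Then $\delta$
fills every triangle $\Delta(A,B)$ with $AB=|\delta|^2$ and $1\leq A/B\leq2$.
\end{Lemma}

\begin{proof}
Call the collection of all entries with a given value a \emph{block}. We use
induction on the number of blocks. For one block, use Lemma~\ref{equal}.

Rescale so that $h=\min(A/3,B/2)=1$. Then either $A=3$ and $2\leq B\leq3$, or
$B=2$ and $3\leq A\leq4$. In both cases
$$6\leq|\delta|^2\leq9 .$$
We divide $\delta$ into parts, each a union of blocks.

Every block of volume $V\geq1/9$ is a part by itself. Since $V\leq9$, it fills
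$\Delta(1,V)$ by Lemma~\ref{equal}.

Collect the other blocks one at a time, and close off a part whenever the
collected volume reaches $1$. Such a part has volume $V\in[1,10/9)$. Because
$V<6$, it has fewer blocks than $\delta$. By induction it fills $\Delta(V,1)$.

The blocks that are left over, if any, form a part $\delta^0$ of volume
$V_0<1$. By induction it fills $\Delta(c,c)$, where $c=\sqrt{V_0}<1$. If nothing
is left over, let $\delta^0$ be any one of the earlier parts and let $c=1$.

The parts now satisfy the hypotheses of Lemma~\ref{split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{interpolation}]
By Lemma~\ref{recursion}, $\delta$ fills $\Delta(|\delta|,|\delta|)$. Take
$t=d/|\delta|$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
There are countably many pairs $(d,m)$ for which the polynomials of degree at
most $d$ exclude $m$. Choose points that work for all these pairs. This choice
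is very general and does not depend on $\delta$.

We first show that the class $D=|\delta|L-\sum\delta_iE_i$, which has square
zero, is nef. Suppose that $D\cdot C<0$ for some curve $C$. For a small rational
$\epsilon>0$, the class $D-\epsilon C$ has positive square and positive
intersection with $L$. The same then holds for $D'-\epsilon C$, where
$D'=\mu L-\sum\mu_iE_i$ is a rational class close to $D$, which we choose with
$\mu_i/\mu>\delta_i/|\delta|$ for all $i$. By Riemann--Roch, a positive multiple
of $D'-\epsilon C$ is effective. Hence so is a positive multiple of $D'$. This
contradicts Proposition~\ref{interpolation}.

Let $\lambda>|\delta|$. The class $D+(\lambda-|\delta|)L$ has positive square.
It is positive on each $E_i$, and it is positive on every other irreducible
curve $C$ because $L\cdot C>0$. By the Nakai--Moishezon criterion for real
classes \cite{CP}, it is a K\"ahler class. Conversely, a K\"ahler class has
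positive square.

Finally, a K\"ahler form on $M_k$ is a blowup form, as one sees from the
exceptional divisors and a line that misses the points. So a K\"ahler form in
the class encoded by $v$ gives the manifold $M_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Since $D$ is nef, $\sum\delta_im_i\leq d|\delta|$ for every positive $\delta$
that is constant on the blocks. By continuity, zero entries are also allowed.
Let $\delta_i$ be the average of the multiplicities over the block that
contains $i$. Then $\sum\delta_im_i=|\delta|^2$, so $|\delta|^2\leq d^2$, which
is the assertion.
\end{proof}

\section{Exceptional classes and isometries}\label{sec:exceptional}

A class in $H_2(M_k)$ is \textbf{exceptional} if it contains an embedded sphere
of self intersection $-1$ that is symplectic for some blowup form, or,
equivalently, if for every blowup form it contains such a sphere
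\cite[Section 2]{KK}. The purpose of this section is the following criterion.

\begin{Proposition}\label{criterion}
Let $\omega$ and $\omega'$ be blowup forms on $M_k$ with admissible vectors $v$
and $v'$. Let $\phi$ be an isometry of the lattice $H_2(M_k)$ that preserves
$c_1$ and satisfies $\omega(\phi A)=\omega'(A)$ for all $A$. If $\phi(E_i)$ is
exceptional for all $11\leq i\leq k$, then $v=v'$.
\end{Proposition}

\begin{noTitle}\label{weyl}
For $k\geq3$, let $W_k$ be the group generated by the reflections in the classes
\begin{equation}\label{roots}
L-E_1-E_2-E_3,\quad E_1-E_2,\quad\ldots,\quad E_{k-1}-E_k .
\end{equation}
Call an isometry of $H_2(M_k)$ \textbf{forward} if it preserves each of the two
components of the cone of real classes of positive square. We use three known
facts.
\begin{enumerate}
\item Every element of $W_k$ is induced by a diffeomorphism that takes blowup
forms to blowup forms \cite[Section 2]{KK}.
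\item The exceptional classes form one $W_k$-orbit \cite[Section 6]{KK}. A class
in $H_2(M_{k-1})=E_k^\perp$ is exceptional in $M_k$ exactly if it is exceptional
in $M_{k-1}$ \cite[Section 2]{KK}.
\item For $3\leq k\leq10$, every forward isometry that preserves $c_1$ lies in
$W_k$.
\end{enumerate}

Fact (3) comes from Vinberg's description of the isometry groups
\cite{Vi}, \cite[Chapters 27 and 28]{CS}. For $k\leq9$, the forward isometries
form a Coxeter group whose simple roots are the classes \eqref{roots} and $E_k$.
The class $c_1$ lies in the closed fundamental chamber, so its stabilizer is
generated by the simple reflections that fix it. For $k=10$, the kernel of $c_1$
is the even unimodular lattice of signature $(1,9)$. The forward isometries of
this lattice are generated by the reflections in the classes \eqref{roots}.
\end{noTitle}

\begin{proof}[Proof of Proposition~\ref{criterion}]
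The isometry $\phi$ takes the Poincar\'e dual of $[\omega']$ to that of
$[\omega]$, so it is forward. We show by induction on $k$ that a forward
isometry that preserves $c_1$, and takes $E_{11},\ldots,E_k$ to exceptional
classes, lies in $W_k$. For $k\leq10$ this is fact (3). For $k\geq11$, facts (1)
and (2) allow us to compose it with an element of $W_k$ so that it fixes $E_k$.
By fact (2), its restriction to $H_2(M_{k-1})$ satisfies the same hypotheses. So
the restriction lies in $W_{k-1}$, which completes the induction.

By fact (1), $\phi$ is induced by a diffeomorphism $g$ for which $g^*\omega$ is
a blowup form. This form is cohomologous to $\omega'$. Hence $M_v$ and $M_{v'}$
are symplectomorphic, and $v=v'$ by Theorem~\ref{KK}.
\end{proof}

We will recognize exceptional classes by a standard argument; see \cite{MS}.

\begin{Lemma}\label{generic}
Let $J$ be a generic almost complex structure compatible with a blowup form on
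$M_k$. Suppose that $A\cdot A=-1$, that $c_1(A)=1$, and that $A$ is represented
by a $J$-holomorphic stable map of genus zero. Then $A$ is exceptional.
\end{Lemma}

\begin{proof}
For generic $J$, the simple spheres in a class $B$ form a manifold of dimension
$2c_1(B)-2$. So every nonconstant sphere has $c_1\geq1$. Therefore the stable
map has just one nonconstant component, and this component is simple. By the
adjunction formula it is embedded.
\end{proof}

\section{Uniqueness of reduced form after stabilization}\label{sec:uniqueness}

\begin{noTitle}\label{gw}
A closed symplectic manifold $Z$ has genus zero three-point Gromov--Witten
invariants $\GW^Z_A(a,b,c)\in\Q$, for $A\in H_2(Z;\Z)$ and
$a,b,c\in H^*(Z;\Q)$. We use the construction of Hirschi and Swaminathan
\cite{HS}, which needs no positivity assumption. It has the following
properties \cite{HS,Hi}.
\begin{enumerate}
\item The invariants are preserved by symplectomorphisms, and
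$\GW^Z_0(a,b,c)=\int_Zabc$.
\item If $\GW^Z_A(a,b,c)\neq0$, then for every compatible $J$ and every cycle
Poincar\'e dual to $a$, some $J$-holomorphic stable map of genus zero in the
class $A$ meets the cycle.
\item If $X$ is simply connected, then
$$\GW^{X\times Z}_{(A,A')}(a\times a',b\times b',c\times c')
=\pm\GW^X_A(a,b,c)\,\GW^Z_{A'}(a',b',c').$$
\item On $M_k$ the invariants are the usual counts of spheres. In particular,
$\GW_E(a,a,a)=a(E)^3$ if $E$ is exceptional and $a$ has degree two.
\end{enumerate}
\end{noTitle}

To prove Theorem~\ref{cancel} we define an invariant that turns products into
sums. Let $(Z,\omega)$ be closed and connected, of dimension $2m$. Its
\emph{volume polynomial}
$$P_Z(x)=\frac1{m!}\int_Zx^m,\qquad x\in H^2(Z;\R),$$
is a nonzero element of the polynomial ring $\Sym H_2(Z;\R)$. Let
$\Lambda_Z\subset H_2(Z;\R)$ be the image of the integral homology. Let
$G_Z\subset\Lambda_Z$ be the image of the set of classes $A$ for which
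$\GW^Z_A$ is not identically zero. By property (1), $0\in G_Z$.

\begin{Definition}
Let $q$ be an irreducible factor of $P_Z$, and let $H$ be the smallest subspace
of $H_2(Z;\R)$ with $q\in\Sym H$. The \textbf{profile} of $q$ is the linear
isomorphism class of the data
$$\big(H,\ \R q,\ \Lambda_Z\cap H,\ G_Z\cap H,\ [\omega]|_H,\ c_1|_H\big).$$
We denote by $\Pi(Z)$ the finite multiset of the profiles of the irreducible
factors of $P_Z$, counted with multiplicity.
\end{Definition}

By unique factorization and property (1), $\Pi(Z)$ is well defined and is
preserved by symplectomorphisms.

\begin{Lemma}\label{additive}
If $X$ is simply connected, then $\Pi(X\times Z)$ is the sum of the multisets
$\Pi(X)$ and $\Pi(Z)$.
\end{Lemma}

\begin{proof}
We have $H_2(X\times Z)=H_2(X)\oplus H_2(Z)$, compatibly with the symplectic
classes and the first Chern classes, and $P_{X\times Z}=P_XP_Z$. So the
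irreducible factors of $P_{X\times Z}$ are those of $P_X$ and of $P_Z$, with the
same subspaces $H$. By property (3), $G_{X\times Z}=G_X\times G_Z$. Both factors
contain $0$, so this set meets the two summands in $G_X$ and $G_Z$. Thus each
irreducible factor keeps its profile.
\end{proof}

\begin{Lemma}\label{single}
For an admissible vector $v$, the multiset $\Pi(M_v)$ has one element, and this
element determines $v$.
\end{Lemma}

\begin{proof}
The volume polynomial is a nondegenerate quadratic form of rank $k+1\geq4$. So
it is irreducible, and $H=H_2(M_k;\R)$.

An isomorphism from the data of $M_{v'}$ to that of $M_v$ is an isomorphism of
lattices $\phi\colon H_2(M_{k'})\to H_2(M_k)$, so $k=k'$. It multiplies the
intersection form by a real constant. The constant is $\pm1$ because both forms
are unimodular, and it is $1$ because both have signature $(1,k)$ with $k>1$.
By property (4), $E_i\in G_{M_{v'}}$, so $\phi(E_i)\in G_{M_v}$. By property (2)
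and Lemma~\ref{generic}, $\phi(E_i)$ is exceptional.
Proposition~\ref{criterion} gives $v=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel}]
If the products are symplectomorphic, then Lemma~\ref{additive} gives
$$\textstyle\sum_i\Pi(M_{v_i})+\Pi(N)=\sum_j\Pi(M_{v'_j})+\Pi(N).$$
Cancel the finite multiset $\Pi(N)$ and apply Lemma~\ref{single}. The converse
is clear.
\end{proof}

For Theorem~\ref{thick} we use the area estimate from Gromov's proof of the
nonsqueezing theorem \cite{Gr}.

\begin{proof}[Proof of Theorem~\ref{thick}]
If $v=v'$, take the inclusion. Conversely, let
$\Phi\colon M_v\times B^{2n}(R)\to M_{v'}\times\C^n$ be a symplectic embedding.
Let $f\colon M_v\to M_{v'}$ be the first component of its restriction to
$M_v\times\{0\}$.

The differential of $\Phi$ identifies $TM_v\oplus\C^n$ with
$f^*TM_{v'}\oplus\C^n$ as symplectic vector bundles. So $f$ respects the Chern
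classes, and it also respects the classes of the symplectic forms. On $M_k$ we
have $c_1^2=9-k$ and $c_2=3+k$. Comparing $c_1^2+c_2$ shows that $f$ has degree
one, and comparing $c_2$ then shows that $k=k'$. Since the intersection forms
are unimodular, $f_*$ is an isometry of $H_2(M_k)$. We apply
Proposition~\ref{criterion} to $\phi=f_*^{-1}$. It remains to show that
$\phi(E_i)$ is exceptional for $11\leq i\leq k$.

Fix such an $i$, and choose $\rho$ with $\delta'_{11}<\rho<R$. The compact set
$\Phi(M_v\times\overline{B^{2n}(\rho)})$ lies in the product of $M_{v'}$ with a
large open cube. So we may regard it as a subset of $Z=M_{v'}\times T^{2n}$,
where $T^{2n}$ is a large torus. Let $J_0$ be a generic compatible almost
complex structure on $M_v$. Choose a compatible $J$ on $Z$ that agrees on this
compact set with the image under $\Phi$ of the product of $J_0$ and the standard
complex structure. Let $S=\Phi(M_v\times\{0\})$.

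Let $a\in H^2(M_{v'})$ be Poincar\'e dual to $E_i$. By properties (1), (3)
and~(4),
$$\GW^Z_{(E_i,0)}(a\times[\mathrm{pt}],\,a\times1,\,a\times1)\neq0 .$$
The first argument is Poincar\'e dual to a cycle in $S$, because $f_*$ is onto
and the cube is contractible. By property (2), there is a $J$-holomorphic stable
map of genus zero in the class $(E_i,0)$ that meets $S$. Its area is
$2\pi\delta'_i<2\pi\rho$.

Suppose that its image is not contained in $S$. Since the image is connected,
some component $u$ meets $S$ and is not contained in it. Let $U$ be a connected
component of $u^{-1}(\Phi(M_v\times B^{2n}(\rho)))$ that meets $u^{-1}(S)$. The
projection of $\Phi^{-1}\circ u$ to the ball is a proper holomorphic map
$U\to B^{2n}(\rho)$ whose image contains $0$. It is nonconstant, since otherwise
$U$ would be compact, hence the whole sphere, and $u$ would lie in $S$. By the
monotonicity inequality for complex curves, its area is at least $2\pi\rho$.
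The projection to $M_v$ and the rest of the stable map contribute nonnegative
area. This is a contradiction.

So the stable map lies in $S$. There it is $J_0$-holomorphic and represents
$\phi(E_i)$. By Lemma~\ref{generic}, this class is exceptional.
\end{proof}

\begin{proof}[Justification of Example~\ref{ex}]
The two vectors are admissible and distinct. So the two nonexistence statements
follow from Theorems~\ref{cancel} and~\ref{thick}. (If $N$ is disconnected, sum
$\Pi$ over its components in the proof of Theorem~\ref{cancel}.)

The class $C=3L-E_1-\ldots-E_{10}+E_{11}$ satisfies $C\cdot C=-2$ and
$c_1(C)=0$. So $A\mapsto A+(A\cdot C)C$ is an isometry that preserves $c_1$. It
takes
$$13L-4(E_1+\ldots+E_{10})-2E_{11}\quad\text{to}\quad
16L-5(E_1+\ldots+E_{10})-E_{11}.$$
By Freedman \cite{Fr}, it is induced by a homeomorphism $f\colon M\to M'$.

Let $n\geq3$, and approximate $(f,0)$ by a smooth embedding
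$f_0\colon M\to M'\times\C^n$. Gromov's $h$-principle
\cite[Theorem 12.1.1]{EM} says that an embedding of a closed symplectic
manifold, of codimension at least four, is isotopic to a symplectic embedding if
two conditions hold. It must respect the classes of the symplectic forms, and
its differential must be homotopic, through injective bundle maps, to a
symplectic one.

The first condition holds by the choice of $f$. Over $M$, complex vector bundles
of a given rank $\geq2$ are determined by their Chern classes. So
$f_0^*T(M'\times\C^n)\cong TM\oplus\C^n$, which gives a symplectic injective
bundle map over $f_0$. It is homotopic to $df_0$, because the space of injective
linear maps $\R^4\to\R^{4+2n}$ is $(2n-1)$-connected.

We obtain a symplectic embedding of $M$ in $M'\times\C^n$. Its normal bundle has
vanishing Chern classes, so it is trivial. By the symplectic neighbourhood
theorem, the embedding extends to $M\times B^{2n}(R)$ for small $R$.
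\end{proof}

\begin{thebibliography}{CMR}

\bibitem[Br]{Br} J. Bruce, \emph{A tropical viewpoint on the
Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem[CP]{CP} F. Campana and T. Peternell, \emph{Algebraicity of the ample
cone of projective varieties}, J. Reine Angew. Math. \textbf{407} (1990).

\bibitem[CMR]{CMR} C. Ciliberto, R. Miranda and J. Ro\'e, \emph{Quadric cones on
the boundary of the Mori cone for very general blowups of the plane},
arXiv:2310.10507.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings,
lattices and groups}, third edition, Springer, 1999.

\bibitem[dF]{dF} T. de Fernex, \emph{On the Mori cone of blow-ups of the plane},
arXiv:1001.5243.

\bibitem[Du]{Du} M. Dumnicki, \emph{Cutting diagram method for systems of plane
curves with base points}, Ann. Polon. Math. \textbf{90} (2007).

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the
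$h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[Fr]{Fr} M. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982).

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[Hi]{Hi} A. Hirschi, \emph{Properties of Gromov--Witten invariants
defined via global Kuranishi charts}, arXiv:2312.10625.

\bibitem[HS]{HS} A. Hirschi and M. Swaminathan, \emph{Global Kuranishi charts
and a product formula in symplectic Gromov--Witten theory}, Selecta Math.
\textbf{30} (2024).

\bibitem[HW]{HW} A. Hirschi and L. Wang, \emph{On Donaldson's 4--6 question},
arXiv:2309.07041.

\bibitem[KK]{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic
blowups of the complex projective plane}, J. Symplectic Geom. \textbf{15}
(2017); arXiv:1407.5312.

\bibitem[McD]{McD} D. McDuff, \emph{From symplectic deformation to isotopy}, in
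Topics in symplectic 4-manifolds, International Press, 1998.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[NO]{NO} \emph{Nagata's conjecture and multipoint Seshadri constants via
Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[OA1]{OA1} OpenAI, \emph{Nagata's conjecture for plane curves},
preprint, September 2026, github.com/openai/math.

\bibitem[OA2]{OA2} OpenAI, \emph{Maximal Seshadri constants on arbitrary
polarized surfaces}, preprint, September 2026, github.com/openai/math.

\bibitem[Ru]{Ru} Y. Ruan, \emph{Symplectic topology on algebraic 3-folds},
J. Differential Geom. \textbf{39} (1994).

\bibitem[Te]{Te} J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{Some arithmetical discrete groups in
Loba\v{c}evski\u{\i} spaces}, in Discrete subgroups of Lie groups and
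applications to moduli, Oxford Univ. Press, 1975.

\end{thebibliography}

\end{document}
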